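\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\tn}{\mathbb{T}^N}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\ep}{\epsilon}
\newcommand{\Hh}{\overline{H}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\LL}{\langle L\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Rm}{\medskip\noindent\textbf{Remark:} }

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Minimal Aubry sets and the Large Deviation Principle for the Entropy Penalized Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_{\ep,h}$ solve the entropy penalized Mather problem with penalization $\ep$ and time step $h$. Gomes, Lopes and Mohr proved large deviation bounds for these measures, as $\ep,h\to0$, when the Lagrangian is generic. We determine which Aubry sets force a large deviation principle. If $\Lambda$ is the Aubry set of a Tonelli Lagrangian, then the principle holds with speed $1/\ep$ for all admissible Lagrangians with Aubry set $\Lambda$ if and only if the flow on $\Lambda$ is minimal. Admissible Lagrangians need only be Lipschitz in $x$. In the minimal case the principle holds for all open and closed sets, with no relation between $\ep$ and $h$, and the Mather measure need not be unique.

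For an arbitrary admissible Lagrangian we find the form of every subsequential deviation function. It contains an additional term that depends only on the position. We compute this term for a class of Aubry sets containing a hyperbolic equilibrium, and it depends on $\lim\ep/h$. In particular, the principle fails for an analytic Lagrangian on the circle with a unique Mather measure.
\end{abstract}

\section{Introduction}

Large deviations measure how fast regularized minimizing measures concentrate. They have been studied for the vanishing viscosity limit \cite{A} and for zero temperature limits of equilibrium states \cite{BLT}, \cite{LS}. This paper concerns the entropy penalized method of Gomes and Valdinoci \cite{GV}.

A probability $\mu$ on $\tn\times\rn$ with finite first moment is closed if $\int D\psi(x)\cdot v\,d\mu=0$ for all $\psi\in C^1(\tn)$. The Mather measures of a Lagrangian $L$ are the closed probabilities of least action $\int L\,d\mu$, see \cite{Man}. We write $\Hh_0$ for this least action. For $\ep,h\in(0,1]$, the entropy penalized problem is to minimize
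\begin{equation}\label{problem}
\int L\,d\mu+\ep S[\mu],\qquad S[\mu]=\int\mu(x,v)\ln\frac{\mu(x,v)}{\int\mu(x,w)\,dw}\,dx\,dv,
\end{equation}
among the probability densities with $\int(\psi(x+hv)-\psi(x))\,d\mu=0$ for all $\psi\in C(\tn)$. We denote the minimizer by $\mu_{\ep,h}$ and the minimum by $\Hh_{\ep,h}$.

These measures satisfy a Large Deviation Principle (L.D.P.) with speed $1/\ep$ and lower semicontinuous deviation function $R$ if
\[
\limsup\ \ep\ln\mu_{\ep,h}(F)\le-\inf_FR,\qquad \liminf\ \ep\ln\mu_{\ep,h}(G)\ge-\inf_GR
\]
for all closed sets $F$ and all open sets $G$. Other speeds are defined in the same way.

Gomes, Lopes and Mohr \cite[Section 4]{GLM} assume that the Mather measure is unique and that its support is the Aubry set $\tA$. Let $\phi_0$ be the viscosity solution of the critical equation and let $\A$ be the projection of $\tA$. They prove upper and lower bounds with speed $1/\ep$ in terms of $L+D\phi_0\cdot v-\Hh_0$, for bounded sets lying over the domain of $D\phi_0$, the lower bound involving only the part of the set over $\A$. They also prove bounds with speed $1/(\ep h)$ for bounded sets away from $\A$. Their limits are taken along subsequences, and one step assumes $\ep\le h$. Their bounds point to the deviation function
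\[
I_\A(x,v)=\begin{cases}L(x,v)+D\phi_0(x)\cdot v-\Hh_0,&x\in\A,\\ +\infty,&x\notin\A.\end{cases}
\]
We ask when the L.D.P. holds without genericity, and what takes the place of $I_\A$ in general. We work with a class of Lagrangians, called admissible, which contains that of \cite{GLM}. Our results are the following.

\smallskip
(a) For every admissible $L$, each sequence $(\ep_n,h_n)\to0$ has a subsequence along which the L.D.P. holds at both speeds. With speed $1/\ep$ the deviation function is
\[
J(x)+L(x,v)+D\phi_0(x)\cdot v-\Hh_0,
\]
where $\phi_0$ is a critical solution and $J$ is the deviation function of the position (Theorem \ref{general}).

\smallskip
(b) If the flow on $\tA$ is minimal, the L.D.P. holds with deviation function $I_\A$ as $(\ep,h)\to0$ in any manner (Theorem \ref{minimal}). Conversely, every non-minimal Aubry set of a Tonelli Lagrangian is the Aubry set of an admissible Lagrangian that satisfies no L.D.P. with speed $1/\ep$ (Theorem \ref{iff}).

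\smallskip
(c) For smooth $L$, the method behaves like the Mather problem for
\[
L+\frac\ep2\ln\det L_{vv}-\frac h2L_x\cdot v .
\]
This gives the first order expansion of $\Hh_{\ep,h}$ and a selection principle for the limit measures (Theorem \ref{selection}). It also gives $J$ explicitly for a class of Aubry sets containing a hyperbolic equilibrium (Theorem \ref{formula}). As a consequence, uniqueness of the Mather measure does not imply the L.D.P., even if $L$ is analytic, satisfies hypotheses (1)--(3) of \cite{GLM}, and $\ep\le h$.

\smallskip
The Lagrangians constructed for the converse in (b) are $C^2$ in $v$ but only Lipschitz in $x$. We do not know whether they can always be taken smooth.

For the unpenalized scheme, Su and Thieullen \cite{ST} obtained the critical value up to $O(h)$. Camilli and Mendico \cite{CM} studied the convergence of the discrete Aubry and Mather sets, and noted that the discretization may select some of the Mather measures. The selection in (c) differs from the one by Lyapunov exponents in \cite{A}, \cite{AIPS}. Our formula for $J$, an integral along an orbit, is analogous to the deviation function of \cite{BLT}.

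Section 2 contains the uniform estimates. Sections 3, 4 and 5 prove (a), (b) and (c).

\section{The entropy penalized Mather problem}

Put $\LL=1+L-\min L$.

\begin{definition}
A locally Lipschitz function $L:\tn\times\rn\to\mathbb R$ is admissible if:
\begin{enumerate}
\item $L(x,v)/|v|\to\infty$ as $|v|\to\infty$, uniformly in $x$;
\item $L(x,\cdot)$ is $C^2$ with positive definite Hessian;
\item $|L_x|+|L_v|+|L_{vv}|\le C\LL$, where $L_x$ is understood almost everywhere.
\end{enumerate}
A $C^2$ function satisfying 1 and 2 is called Tonelli.
\end{definition}

The third hypothesis of \cite{GLM} is a uniform upper bound on second differences. It bounds $L_{vv}$ and, by periodicity, $L_x$, so it implies ours. Note that hypothesis 3 gives $\LL(x',v')\le C\LL(x,v)$ whenever $|v-v'|\le1$.

We keep the sign convention of \cite{GLM} and set
\[
H(x,p)=H_0(x,p)=\sup_v(-p\cdot v-L),\qquad H_\ep(x,p)=\ep\ln\int e^{-(p\cdot v+L)/\ep}\,dv .
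\]
The function $H$ is locally Lipschitz, and strictly convex and superlinear in $p$. We use the following facts of weak KAM theory. The first two are in \cite{FS} for such Hamiltonians, and the third is in \cite{Be}, \cite{CI}.

\smallskip
(W1) There is exactly one constant $\Hh_0$ for which $H(x,D\phi)=-\Hh_0$ has a viscosity solution, and it is also the constant for $H(x,-D\bar\phi)=-\Hh_0$. It is the largest constant for which some Lipschitz $\psi$ satisfies $H(x,D\psi)\le-\Hh_0$ a.e. Such a $\psi$ is called a critical subsolution. It satisfies $\psi(\xi(0))-\psi(\xi(t))\le\int_0^t(L(\xi,\dot\xi)-\Hh_0)$ for every Lipschitz curve $\xi$.

\smallskip
(W2) The projected Aubry set $\A$ consists of the points near which no critical subsolution satisfies $H(x,D\psi)\le-\Hh_0-c$ with $c>0$. It is compact and nonempty, and two solutions that agree on $\A$ coincide. There is a $C^1$ critical subsolution $u$ with $H(x,Du)<-\Hh_0$ outside $\A$.

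\smallskip
Fix such a $u$ and put
\[
I_u=L+Du\cdot v-\Hh_0\ge0,\qquad \tA=\{I_u=0\},\qquad X(x)=-H_p(x,Du(x)).
\]
The Aubry set $\tA$ is the graph of $X$ over $\A$. By strict convexity $Du|_\A$ does not depend on $u$. We define $I_\A=I_u$ over $\A$ and $I_\A=+\infty$ elsewhere. A closed measure has action $\Hh_0+\int I_u\,d\mu$, and Lemma \ref{limits} below produces one with action $\Hh_0$. So the Mather measures are the closed probabilities carried by $\tA$.

\smallskip
(W3) If $L$ is Tonelli, $u$ can be taken $C^{1,1}$, so that $X$ is Lipschitz. The set $\tA$ is invariant under the Euler--Lagrange flow, and the restricted flow is chain recurrent.

\medskip
The Perron operator $\mathcal L\varphi(x)=\int e^{-L(x,v)/\ep}\varphi(x+hv)\,dv$ has the positive continuous kernel
\[
k(x,y)=h^{-N}\sum_{m\in\mathbb Z^N}e^{-L(x,(y+m-x)/h)/\ep}
\]
on $\tn$. Its leading eigenvalue $e^{-\Hh_{\ep,h}/\ep}$ is simple, with positive right and left eigenfunctions $e^{-\phi_{\ep,h}/\ep h}$ and $e^{-\bar\phi_{\ep,h}/\ep h}$. Equivalently, $\Gg\phi_{\ep,h}=\phi_{\ep,h}+h\Hh_{\ep,h}$ and $\bar\Gg\bar\phi_{\ep,h}=\bar\phi_{\ep,h}+h\Hh_{\ep,h}$, where
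\[
\Gg\psi(x)=-\ep h\ln\int e^{-\frac{hL(x,v)+\psi(x+hv)}{\ep h}}dv,\quad
\bar\Gg\psi(x)=-\ep h\ln\int e^{-\frac{hL(x-hv,v)+\psi(x-hv)}{\ep h}}dv .
\]
Dropping the indices, set
\[
\theta(x)=e^{-\frac{\phi(x)+\bar\phi(x)}{\ep h}},\qquad
\gamma(x,v)=\exp\Big(-\frac1\ep\Big[L(x,v)+\frac{\phi(x+hv)-\phi(x)}h-\Hh_{\ep,h}\Big]\Big),
\]
normalized by $\phi(0)=0$ and $\int\theta=1$. Then $\gamma(x,\cdot)$ is a probability density, and $\theta\gamma$ satisfies the constraint in \eqref{problem}. For any competitor $\nu$, the functional \eqref{problem} equals
\[
\Hh_{\ep,h}+\ep\int\ln\frac{\nu(v|x)}{\gamma(x,v)}\,d\nu .
\]
Hence $\mu_{\ep,h}=\theta\gamma$ and the minimum is $\Hh_{\ep,h}$, as in \cite{GV}, \cite{GLM}.

Item (c) of the next lemma replaces the semiconcavity used in those papers. It adapts the classical argument for semiconcavity with a fractional modulus \cite{CS}.

\begin{lemma}\label{estimates}
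There are $C$ and $R$, depending only on the bounds in hypotheses 1 and 3 and on local bounds for $L$, such that for all $\ep,h\in(0,1]$:

(a) $|\Hh_{\ep,h}|\le C$, and $\phi,\bar\phi$ are $C$-Lipschitz.

(b) $\gamma\le e^{-\LL/2\ep}$ for $|v|\ge R$.

(c) For each $x$ and $s\in[h,1]$ there is $p$ with $|p|\le C$ and
\[
\phi(x+y)-\phi(x)\le p\cdot y+Cs|y|\qquad\text{for }|y|\le s^2 .
\]

(d) If $L$ is $C^2$ and $|D^2L|\le C\LL$, then for each $x$ there is $p$ with $|p|\le C$ and $\phi(x+y)-\phi(x)\le p\cdot y+C|y|^2$ for all $y$.

Items (c) and (d) also hold for $\bar\phi$.
\end{lemma}

\begin{proof}
By superlinearity $e^{-C/\ep}\le\int e^{-L/\ep}dv\le e^{C/\ep}$, and the upper bound also holds for $L/2$. This bounds $\Hh_{\ep,h}$.

Let $n=\lceil1/h\rceil$ and let $k_n$ be the kernel of $\mathcal L^n$. Since $k\le h^{-N}e^{C/\ep}$, we have $k_n\le h^{-N}e^{Cn/\ep}$. Now integrate only over chains whose $n-1$ intermediate points lie in cubes of side $h$, equally spaced along a segment from $x$ to $y$. Their velocities are bounded, so $k_n\ge h^{-N}e^{-Cn/\ep}$. Thus for both eigenfunctions the ratio of the maximum to the minimum is at most $e^{Cn/\ep}$. So $\phi$ and $\bar\phi$ have oscillation at most $C$.

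Next take any $n$ with $t=nh\le2$. Consider the Markov chain $x_0=x$, $x_{j+1}=x_j+hv_j$, where $v_j$ has law $\gamma(x_j,\cdot)$. The density of $(v_0,\dots,v_{n-1})$ is
\begin{equation}\label{law}
\exp\Big(-\frac1{\ep h}\Big[h\sum_{j<n}L(x_j,v_j)+\phi(x_n)-\phi(x)-t\Hh_{\ep,h}\Big]\Big).
\end{equation}
The corresponding density for the initial point $x+y$ also has integral $1$. In that integral replace $v_j$ by $v_j-y/t$, which brings the final point back to $x_n$. Jensen's inequality gives
\begin{equation}\label{shift}
\phi(x+y)-\phi(x)\le h\sum_{j<n}\Ee\Big[L\big(x_j+(1-\tfrac jn)y,\;v_j-\tfrac yt\big)-L(x_j,v_j)\Big].
\end{equation}
By \eqref{law} and the oscillation bound, $\Ee\exp(\sum_jL(x_j,v_j)/2\ep)\le e^{C/\ep h}$. Hence $h\sum_j\Ee\LL(x_j,v_j)\le C$. For $t\in[1,2]$ and $|y|\le1$, hypothesis 3 now bounds the right side of \eqref{shift} by $C|y|$. This proves (a).

By (a), $\gamma\le\exp(-(L-C|v|-C)/\ep)$, which gives (b). It follows that $\int\LL\gamma\,dv\le C$ for every $x$.

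For $|y|\le t$, the bracket in \eqref{shift} is at most
\[
-L_v(x_j,v_j)\cdot\frac yt+C\Big(|y|+\frac{|y|^2}{t^2}\Big)\LL(x_j,v_j).
\]
So $\phi(x+y)-\phi(x)\le p\cdot y+C(t|y|+|y|^2/t)$, with $p=-\frac1n\sum_j\Ee L_v(x_j,v_j)$. Choosing $t\in[s,2s]$ gives (c). For (d), take $t\in[1,2]$ and expand the bracket to second order in both variables.

For $\bar\phi$, repeat the argument with the chain $x_{j+1}=x_j-hv_j$ and the terms $L(x_{j+1},v_j)$.
\end{proof}

Write $\delta=\ep+h$. Since $\int\theta=1$, integrating over the torus and over a ball of radius $\delta^2$ gives, for small $\delta$,
\begin{equation}\label{norm}
-C\delta^2\ln(1/\delta)\le\min(\phi+\bar\phi)\le0 .
\end{equation}
Along a sequence $(\ep_n,h_n)$ we write $\phi_n$, $\theta_n$, $\mu_n$, and so on.

\begin{lemma}\label{limits}
Let $h_n\to0$ and $\ep_n\to\ep_*\in[0,1]$. Along a subsequence $\Hh_{\ep_n,h_n}\to\Hh$, and $\phi_n$, $\bar\phi_n$ converge uniformly to viscosity solutions of
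\[
H_{\ep_*}(x,D\phi)=-\Hh,\qquad H_{\ep_*}(x,-D\bar\phi)=-\Hh .
\]
If $\ep_*=0$, then $\Hh=\Hh_0$, and $\mu_n$ converges along a further subsequence to a Mather measure.
\end{lemma}

\begin{proof}
Compactness follows from Lemma \ref{estimates}. We use the argument of \cite{BS}. If $\psi$ is smooth and $\phi_n-\psi$ has a global maximum at $x_n\to x$, then
\[
-\Hh_{\ep_n,h_n}\ge\ep_n\ln\int\exp\Big(-\frac1{\ep_n}\Big[L(x_n,v)+\frac{\psi(x_n+h_nv)-\psi(x_n)}{h_n}\Big]\Big)dv .
\]
The right side tends to $H_{\ep_*}(x,D\psi(x))$, by dominated convergence or by Laplace's method. Minima and $\bar\phi_n$ are treated alike. If $\ep_*=0$, (W1) gives $\Hh=\Hh_0$.

By Lemma \ref{estimates}(b) the $\mu_n$ are tight, with uniformly integrable velocities. Dividing the constraint by $h_n$ shows that any limit $\mu$ is closed. Also $\int\gamma\ln\gamma\,dv\ge-\int|v|\gamma\,dv-\ln\int e^{-|v|}dv\ge-C$. Hence $\int L\,d\mu_n\le\Hh_{\ep_n,h_n}+C\ep_n$, and $\int L\,d\mu\le\Hh_0$.
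\end{proof}

\section{A large deviation principle: arbitrary Lagrangians}

In this section $(\ep_n,h_n)\to0$. We pass to a subsequence as in Lemma \ref{limits} and call the limits $\phi_0$, $\bar\phi_0$ and $\mu$. By \eqref{norm}, $\min(\phi_0+\bar\phi_0)=0$. Put
\[
\Z=\{\phi_0+\bar\phi_0=0\}.
\]

\begin{lemma}\label{slope}
The function $\phi_0$ is differentiable at each $x\in\Z$. If $x_n\to x$ and $v_n\to v$, then
\[
\frac{\phi_n(x_n+h_nv_n)-\phi_n(x_n)}{h_n}\to D\phi_0(x)\cdot v .
\]
\end{lemma}

\begin{proof}
Fix $s\in(0,1]$. Let $p_n$ and $p_n'$ be the vectors of Lemma \ref{estimates}(c) at $x_n$ and $x_n+h_nv_n$. For large $n$ the quotient lies between $p_n'\cdot v_n-Cs|v_n|$ and $p_n\cdot v_n+Cs|v_n|$.

Let $p$ be a limit point of $p_n$ or $p_n'$, and let $\bar p$ be obtained in the same way from $\bar\phi_n$. Since $\phi_0+\bar\phi_0$ has a minimum at $x$,
\[
-\bar p\cdot y-Cs|y|\le\phi_0(x+y)-\phi_0(x)\le p\cdot y+Cs|y|\qquad(|y|\le s^2).
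\]
Hence $|p+\bar p|\le2Cs$, and $|\phi_0(x+y)-\phi_0(x)-p\cdot y|\le3Cs|y|$ for $|y|\le s^2$. Vectors obtained for $s$ and $s'$ therefore differ by at most $3C(s+s')$. So $\phi_0$ is differentiable at $x$ and $|p-D\phi_0(x)|\le3Cs$. Let $s\to0$.
\end{proof}

\begin{theorem}\label{general}
Let $L$ be admissible.

(a) The measures $\mu_n$ satisfy the L.D.P. with speed $1/(\ep_nh_n)$ and deviation function $\phi_0(x)+\bar\phi_0(x)$.

(b) Along a further subsequence, the marginals $\theta_n$ satisfy an L.D.P. with speed $1/\ep_n$. Its deviation function $J$ is $+\infty$ outside $\Z$ and vanishes on the projection of $\supp\mu$.

(c) Along any such subsequence, $\mu_n$ satisfies the L.D.P. with speed $1/\ep_n$ and deviation function
\[
R(x,v)=J(x)+L(x,v)+D\phi_0(x)\cdot v-\Hh_0\qquad(x\in\Z),
\]
with $R=+\infty$ for $x\notin\Z$. The sublevel sets of $R$ are compact.
\end{theorem}

\begin{proof}
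(a) We have $-\ep_nh_n\ln\theta_n\to\phi_0+\bar\phi_0$ uniformly. The upper bound follows because $\mu_n(F)$ is at most the $\theta_n$-measure of the projection of $F$. The lower bound follows because $\gamma_n\ge e^{-C/\ep_n}$ on each bounded set.

(b) On a compact metric space such a subsequence always exists \cite[Lemma 4.1.23]{DZ}. By (a), $J=\infty$ outside $\Z$. Any open set meeting the projection of $\supp\mu$ has $\liminf\theta_n>0$, so $J=0$ on that projection.

(c) Let $B_r$ be the product of the balls of radius $r$ around $x$ and $v$. If $x\in\Z$, Lemma \ref{slope} shows that on $B_r$ the function $-\ep_n\ln\gamma_n$ is arbitrarily close to $L(x,v)+D\phi_0(x)\cdot v-\Hh_0$, for $r$ small and $n$ large. Since $\mu_n=\theta_n\gamma_n$,
\[
\lim_{r\to0}\liminf_n\ep_n\ln\mu_n(B_r)=\lim_{r\to0}\limsup_n\ep_n\ln\mu_n(B_r)=-R(x,v).
\]
For $x\notin\Z$ the same identity follows from (a). It gives the lower bound for open sets and the upper bound for compact sets \cite[Theorem 4.1.11]{DZ}.

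By Lemma \ref{estimates}(b), $\mu_n(|v|\ge M)\le Ce^{-M/2\ep_n}$ for large $M$. This exponential tightness extends the upper bound to closed sets and makes the sublevel sets compact \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\section{A large deviation principle: minimal Aubry sets}

\subsection{Minimality is sufficient}

\begin{definition}
The Aubry set is minimal if $X|_\A$ extends to a Lipschitz vector field whose flow leaves $\A$ invariant and has all its forward orbits in $\A$ dense in $\A$.
\end{definition}

For a Tonelli Lagrangian this is minimality of the Euler--Lagrange flow on $\tA$. The hypothesis of \cite{GLM} says that this flow is both minimal and uniquely ergodic.

\begin{theorem}\label{minimal}
Let $L$ be admissible with minimal Aubry set. As $(\ep,h)\to0$, the measures $\mu_{\ep,h}$ satisfy the L.D.P. with speed $1/\ep$ and deviation function $I_\A$. They also satisfy the L.D.P. with speed $1/(\ep h)$ and deviation function $\phi_0+\bar\phi_0$. Here $\phi_0$ and $\bar\phi_0$ are the solutions in (W1), which are unique up to constants, normalized by $\min(\phi_0+\bar\phi_0)=0$.
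\end{theorem}

\begin{proof}
It suffices to identify the deviation functions along any subsequence given by Theorem \ref{general}.

At a minimum point of $\phi_0-u$, the supersolution property gives $H(x,Du)\ge-\Hh_0$. So all minimum points lie in $\A$. Along an orbit in $\A$ we have $I_u=0$, and (W1) shows that $\phi_0-u$ is nondecreasing. By minimality it is constant on $\A$. Thus $\phi_0-u$ attains its minimum exactly on $\A$, and likewise for $\bar\phi_0+u$. It follows that $\Z=\A$ and $D\phi_0=Du$ on $\A$. The same argument and (W2) show that solutions are unique up to constants.

The limit $\mu$ is closed and carried by the graph of a Lipschitz vector field. Its projection is therefore invariant under the flow, and has support $\A$ by minimality. Hence $J=0$ on $\A$ and $R=I_\A$.
\end{proof}

\Rm We did not need $\mu_{\ep,h}$ to converge. The theorem applies to $L=\frac12|v-X(x)|^2$ for any smooth minimal flow $X$ on $\tn$, including suspensions of Furstenberg's examples \cite{Fu} that are not uniquely ergodic.

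\subsection{Minimality is necessary}

\begin{theorem}\label{iff}
Let $\Lambda$ be the Aubry set of a Tonelli Lagrangian. The following are equivalent.

(i) The flow on $\Lambda$ is minimal.

(ii) For every admissible $L$ with Aubry set $\Lambda$, the measures $\mu_{\ep,h}$ satisfy the L.D.P. with speed $1/\ep$ and deviation function $I_\A$, as $(\ep,h)\to0$.

(iii) For every admissible $L$ with Aubry set $\Lambda$, they satisfy an L.D.P. with speed $1/\ep$ and some deviation function, as $(\ep,h)\to0$.
\end{theorem}

Theorem \ref{minimal} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. For the last implication we perturb a Lagrangian at smaller and smaller velocity scales, without changing its Aubry set. The use of successive scales to make a low temperature limit oscillate goes back to \cite{ER}.

Let $H^0$ be the Hamiltonian of the given Tonelli Lagrangian, and let $\Hh_0$, $\A$, $u\in C^{1,1}$ and $X$ be its associated objects. The function $V_u=-\Hh_0-H^0(x,Du)$ is continuous and positive outside $\A$. Choose a smooth $V$ with $0<V\le V_u$ outside $\A$, vanishing to infinite order on $\A$.

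Consider the Lipschitz functions $\chi(x,w)$ that are $C^2$ in $w$ and have compact support in $\{0<|w|<1\}$. Complete this space in the norm $\Lip\chi+\sup|\chi_{ww}|$, and let $\mathcal B$ be the open ball of radius $1/2$. For $\chi\in\mathcal B$ put
\[
L_\chi(x,v)=V(x)+\tfrac12|w|^2+\chi(x,w),\qquad w=v-X(x).
\]
These Lagrangians are admissible with uniform constants, and $|\chi|\le|w|^2/4$.

\begin{lemma}\label{same}
Every $L_\chi$ has Aubry set $\Lambda$.
\end{lemma}

\begin{proof}
Its Hamiltonian satisfies $H^\chi(x,0)=-V$ and $H^\chi(x,p)\ge-V-p\cdot X+|p|^2/3$. So $0$ is a subsolution of $H^\chi\le0$, strict outside $\A$. If $\psi$ is Lipschitz and $s>0$ is small, then a.e.
\[
H^0(x,Du+sD\psi)+\Hh_0\le-V_u-sD\psi\cdot X+Cs^2|D\psi|^2\le sH^\chi(x,D\psi).
\]
Hence no subsolution of $H^\chi\le0$ is strict near a point of $\A$. So the critical value of $L_\chi$ is $0$, its projected Aubry set is $\A$, and its Aubry set is $\{L_\chi=0\}=\Lambda$.
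\end{proof}

Set $c_\ep=-\frac{N\ep}2\ln(2\pi\ep)$.

\begin{lemma}\label{realize}
Let $\chi_0\in\mathcal B$ vanish near $w=0$, and let $q$ be smooth on $\tn$. Let $Y_\ep$ be vector fields with $|Y_\ep|\le C\ep$ and $\Lip Y_\ep\le C\ep^{-1/4}$. For small $\ep$ there is $\chi_\ep\in\mathcal B$, with $\chi_\ep\to\chi_0$, such that the function $H_\ep$ of $L_{\chi_\ep}$ satisfies
\[
H_\ep(x,0)=-c_\ep-V-\ep^2q,\qquad \partial_pH_\ep(x,0)=-X-Y_\ep .
\]
\end{lemma}

\begin{proof}
Fix a nonzero smooth radial function $\omega\ge0$ supported in $1\le|z|\le2$, and try
\[
\chi_\ep=\chi_0-\ep\ln\big(1+(s_0(x)+s(x)\cdot z)\,\omega(z)\big),\qquad z=w/\sqrt\ep .
\]
We need
\[
(2\pi\ep)^{-N/2}\int(1,w)\,e^{-(|w|^2/2+\chi_\ep)/\ep}\,dw=e^{-\ep q}\,(1,Y_\ep).
\]
For small $\ep$ the two terms of $\chi_\ep$ have disjoint supports, and these equations read
\[
m_0s_0=e^{-\ep q}-1+O(e^{-c/\ep}),\qquad \sqrt\ep\,m_1s=e^{-\ep q}Y_\ep+O(e^{-c/\ep}).
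\]
Here $m_0,m_1>0$ are the standard Gaussian means of $\omega$ and $z_1^2\omega$. The errors come from $\chi_0$ alone and are estimated in the Lipschitz norm. The solution has $|s_0|+|s|\le C\sqrt\ep$ and $\Lip s_0+\Lip s\le C\ep^{-3/4}$. Hence $\Lip(\chi_\ep-\chi_0)\le C\ep^{1/4}$ and $|(\chi_\ep-\chi_0)_{ww}|\le C\sqrt\ep$.
\end{proof}

Fix a small $\ep$ and take $L=L_{\chi_\ep}$. The Gibbs inequality $\int(L+\ep\ln\gamma)\gamma\,dv\ge-H_\ep(x,0)$ gives, for every $h$,
\begin{equation}\label{gibbs}
\int(V+\ep^2q)\,\theta_{\ep,h}\,dx\le\Hh_{\ep,h}-c_\ep .
\end{equation}
Now let $h\to0$ along a sequence given by Lemma \ref{limits}, with limits $\phi$ and $\Hh$. The Lipschitz constant of $\phi$ is bounded independently of $\ep$. Since $H_\ep$ is convex in $p$,
\begin{equation}\label{sub}
\Hh-c_\ep\le V+\ep^2q+D\phi\cdot(X+Y_\ep)\qquad\text{a.e.}
\end{equation}

A point of $\A$ may be recurrent only in a very slow way. The next lemma shows that a small drift makes it recurrent in polynomial time.

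\begin{lemma}\label{closing}
Let $x_0\in\A$ and $\rho>0$. For small $r$ there are a function $\sigma\ge0$ and a vector field $Y$ on $\tn$ such that $|Y|\le Cr$, $\Lip Y\le Cr^{-1/4}$, and
\[
\int\sigma\le C,\qquad\int_{B(x_0,\rho/2)}\sigma\ge cr^N,\qquad\int V\sigma\le Cr^{N+3}.
\]
Moreover, for every Lipschitz $\psi$,
\[
\Big|\int D\psi\cdot(X+Y)\,\sigma\,dx\Big|\le Cr^{N+3}\Lip\psi .
\]
\end{lemma}

\begin{proof}
By (W3) there is a closed chain through $x_0$, made of orbit segments in $\A$ with durations in $[1,2]$ and jumps of size at most $r$. Divide $\tn$ into $Cr^{-N}$ cells of diameter at most $r$. Keep the first segment. After each kept segment, look at the cell containing the next starting point, and pass directly to the last segment that starts in this cell. The new chain has at most $Cr^{-N}$ segments and jumps of size at most $2r$.

Spread each jump linearly over the preceding segment. We obtain a closed curve $\xi$ through $x_0$, of period $T\in[1,Cr^{-N}]$, with
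\[
d(\xi,\A)+|\dot\xi-X(\xi)|\le Cr .
\]
Let $m=8N+8$, $\tau=r^{N+2}$ and $\zeta(x)=(1-d(x,0)/r)_+^m$. Define
\[
\sigma(x)=\int_0^T\zeta(x-\xi)\,dt,\qquad e(x)=\int_0^T\zeta(x-\xi)\,(\dot\xi-X(x))\,dt,\qquad Y=\frac e{\sigma+\tau}.
\]
The three integral bounds hold because $T\le Cr^{-N}$, $\xi$ passes through $x_0$ with bounded speed, and $V$ is flat on $\A$.

We have $|e|\le Cr\sigma$, so $|Y|\le Cr$. Since $|D\zeta|\le(m/r)\zeta^{1-1/m}$ and $\sigma\le T$, H\"older's inequality gives
\[
r|D\sigma|+|De|\le CT^{1/m}\sigma^{1-1/m}.
\]
Therefore $|DY|\le C(T/\tau)^{1/m}\le Cr^{-1/4}$.

Finally, $\sigma X+e$ is divergence free because $\xi$ is closed. It differs from $\sigma(X+Y)$ by $\tau e/(\sigma+\tau)$, which is $O(\tau r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Suppose that (i) fails. Take a nonempty closed invariant set $K\subsetneq\A$ and a point $x_0\in\A\setminus K$. Let $D$ be the closed ball of radius $\rho$ around $x_0$, and $D'$ the open ball of radius $2\rho$, with $\overline{D'}\cap K=\emptyset$. Define
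\begin{align*}
\mathcal O_n^+&=\{\chi\in\mathcal B:\ \ep\ln\theta_{\ep,h}(D)>-1\text{ for some }\ep,h<1/n\},\\
\mathcal O_n^-&=\{\chi\in\mathcal B:\ \ep\ln\theta_{\ep,h}(D')<-2\text{ for some }\ep,h<1/n\}.
\end{align*}
These sets are open, because the eigenfunctions of the simple leading eigenvalue depend continuously on the kernel. To prove that they are dense, it suffices to approximate each $\chi_0$ that vanishes near $w=0$.

For $\mathcal O_n^-$, apply Lemma \ref{realize} with $Y_\ep=0$ and with $q\ge0$ equal to $0$ on $K$ and to $1$ on $D'$. Mollify $\phi$ in \eqref{sub} and integrate against an invariant probability on $K$. This gives $\Hh\le c_\ep$. By \eqref{gibbs}, $\theta_{\ep,h}(D')\to0$ along our sequence $h\to0$, with $\ep$ fixed. So $\chi_\ep\in\mathcal O_n^-$ for small $\ep$.

For $\mathcal O_n^+$, take $-1\le q\le0$ supported in $D$ and equal to $-1$ on $B(x_0,\rho/2)$. Take $\sigma$ and $Y_\ep$ from Lemma \ref{closing} with $r=\ep$. Integrating \eqref{sub} against $\sigma$ gives
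\[
(\Hh-c_\ep)\int\sigma\le-c\ep^{N+2}+C\ep^{N+3}.
\]
Hence $\Hh-c_\ep\le-c'\ep^{N+2}$ for small $\ep$. By \eqref{gibbs}, $\theta_{\ep,h}(D)\ge c'\ep^N/2$ for small $h$ in our sequence. So $\chi_\ep\in\mathcal O_n^+$ for small $\ep$.

By Baire's theorem some $\chi$ belongs to all these sets. An L.D.P. for $L_\chi$ with deviation function $R$ would give
\[
-1\le\limsup\ep\ln\theta_{\ep,h}(D)\le-\inf_{D'\times\rn}R\le\liminf\ep\ln\theta_{\ep,h}(D')\le-2 .
\]
This is impossible. By Lemma \ref{same}, (iii) fails.
\end{proof}

\Rm If $H^0$ and $u$ are $C^\infty$ and (i) fails, then (ii) already fails for a $C^\infty$ Lagrangian. Take $L=V+\frac12m(x)|v-X|^2$, with $m$ smooth, $1\le m\le3/2$, $m=1$ on $K$ and $m=3/2$ on $D'$. The proof of Lemma \ref{same} applies, and \eqref{gibbs}, \eqref{sub} hold with $Y_\ep=0$ and $\ep q=\frac N2\ln m$. As above, $\liminf_{h\to0}\theta_{\ep,h}(D')=0$ for each $\ep$, whereas $\inf_{D'\times\rn}I_\A=0$.

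\section{A large deviation principle: $\ep/h\to\kappa$}

\textbf{Assumption:} In this section $L$ is admissible and $C^\infty$, and $|D^2L|\le C\LL$.

\subsection{The modified Lagrangian}

Put
\[
a=\tfrac12\ln\det L_{vv},\qquad b=-\tfrac12L_x\cdot v,\qquad L^*=L+\varrho(v)(\ep a+hb).
\]
Here $\varrho$ is a fixed smooth cutoff, equal to $1$ on a large ball. The ball depends only on $L$. It contains the velocities on $\tA$ and the velocities $\hat v$ in the proof below. For small $\delta=\ep+h$ the Lagrangian $L^*$ is Tonelli. The term $hb$ is the usual first correction of backward error analysis \cite{HLW}.

The Lax--Oleinik operators of $L^*$ are
\[
T_t\psi(x)=\min_{\xi(0)=x}\Big\{\int_0^tL^*+\psi(\xi(t))\Big\},\qquad
\bar T_t\psi(x)=\min_{\xi(0)=x}\Big\{\psi(\xi(-t))+\int_{-t}^0L^*\Big\}.
\]

\begin{proposition}\label{LO}
Let $E=\Hh_{\ep,h}-c_\ep$. For small $\delta$ and all $t\in h\mathbb N$,
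\[
\|T_t\phi-\phi-tE\|_\infty+\|\bar T_t\bar\phi-\bar\phi-tE\|_\infty\le C(1+t)\,\delta^2\ln(1/\delta).
\]
\end{proposition}

\begin{proof}
First let $\psi$ range over a bounded subset of $C^\infty(\tn)$. By the method of characteristics there is $t_0>0$ such that $\Psi=T_t\psi$ is smooth for $t\le t_0$, with uniformly bounded derivatives and $|D\Psi|\le\|D\psi\|_\infty+1$. It solves $\Psi_t=\min_v(L^*+D\Psi\cdot v)$.

Let $\hat v$ minimize $L+D\Psi\cdot v$, and evaluate $a$, $b$ and $L_x$ at $(x,\hat v)$. Then
\begin{align*}
\Psi_t&=-H(x,D\Psi)+\ep a+hb+O(\delta^2),\\
\Psi_{tt}&=L_x\cdot\hat v+D^2\Psi(\hat v,\hat v)+O(\delta).
\end{align*}
The function $v\mapsto L(x,v)+(\Psi(x+hv)-\Psi(x))/h$ is uniformly superlinear. On bounded sets it equals $L+D\Psi\cdot v+\frac h2D^2\Psi(v,v)+O(h^2)$, with all derivatives. Laplace's expansion gives
\[
\frac{\Gg\Psi-\Psi}h=-H(x,D\Psi)+\frac h2D^2\Psi(\hat v,\hat v)+c_\ep+\ep a+O(\delta^2).
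\]
Since $b=-\frac12L_x\cdot\hat v$, Taylor's formula in $t$ yields $\Gg\Psi(t)=\Psi(t+h)+hc_\ep+O(h\delta^2)$. The operator $\Gg$ commutes with constants and does not expand the uniform norm. Hence
\begin{equation}\label{smoothdata}
\|\Gg^n\psi-T_{nh}\psi-nhc_\ep\|_\infty\le C\delta^2\qquad(nh\le t_0).
\end{equation}

For $\bar\Gg$ and $\bar T_t$, let $\hat v$ minimize $L-D\Psi\cdot v$. Then $\Psi_{tt}=-L_x\cdot\hat v+D^2\Psi(\hat v,\hat v)+O(\delta)$, and Laplace's expansion has the extra term $-hL_x\cdot\hat v$. The two sides match with the same $b$, so \eqref{smoothdata} holds again.

We now approximate $\phi$ by a minimum of smooth functions, as in max-plus methods \cite{FM}. For $z\in\tn$, with $p$ as in Lemma \ref{estimates}(d), put
\[
\psi_z(x)=\phi(z)+\sum_i\Big(\frac{p_i}{2\pi}\sin2\pi(x_i-z_i)+C'\sin^2\pi(x_i-z_i)\Big).
\]
For $C'$ large, $\psi_z\ge\phi$ with equality at $z$, and these functions form a bounded set in $C^\infty$. Let $z$ range over a $\delta^2$-net with $M\le C\delta^{-2N}$ points. Then $\phi\le\min_z\psi_z\le\phi+C\delta^2$.

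The operator $T_t$ commutes with minima. Since $\mathcal L$ is linear and positive,
\[
\min_z\Gg^n\psi_z-\ep h\ln M\le\Gg^n(\min_z\psi_z)\le\min_z\Gg^n\psi_z .
\]
So \eqref{smoothdata} holds for $\phi$, with error $C\delta^2\ln(1/\delta)$. As $\Gg^n\phi=\phi+nh\Hh_{\ep,h}$, this is the claim for $t\le t_0$. Larger $t$ follow by iteration, and $\bar\phi$ is treated in the same way.
\end{proof}

For continuous $g$, let $\mathfrak m(g)$ be the minimum of $\int g\,d\mu$ over the Mather measures of $L$.

\begin{theorem}\label{selection}
As $(\ep,h)\to0$,
\[
\Hh_{\ep,h}=\Hh_0-\frac{N\ep}2\ln(2\pi\ep)+\mathfrak m(\ep a+hb)+o(\ep+h).
\]
If $\ep_n/(\ep_n+h_n)\to\tau$, every limit of $\mu_n$ minimizes $\int(\tau a+(1-\tau)b)\,d\mu$ among the Mather measures.
\end{theorem}

\begin{proof}
Divide the estimate of Proposition \ref{LO} by $t$ and let $t\to\infty$. This shows that $E$ differs from the least action of $L^*$ by $O(\delta^2\ln(1/\delta))$. That least action is $\Hh_0+\mathfrak m(\ep a+hb)+o(\delta)$. Indeed, the upper bound follows by testing with Mather measures of $L$. The lower bound holds because the Mather measures of $L^*$ have $L$-action at least $\Hh_0$ and accumulate only on Mather measures of $L$.

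For smooth $f$ on $\tn$, the same proof applies to $L+\delta f$, with $\ep a+hb+\delta f$ in the expansion. By \eqref{problem}, the minimum for $L+\delta f$ is at most $\Hh_{\ep,h}+\delta\int f\,d\mu_{\ep,h}$. Put $g=\tau a+(1-\tau)b$ and let $\mu$ be a limit of $\mu_n$. Then
\[
\mathfrak m(g+f)\le\mathfrak m(g)+\int f\,d\mu .
\]
This extends to continuous $f$. The choice $f(x)=-g(x,X(x))$ gives $\int g\,d\mu\le\mathfrak m(g)$.
\end{proof}

\subsection{The deviation function of the position}

Fix $\kappa\in[0,\infty)$. Suppose that $\tA$ contains a hyperbolic equilibrium $z_*=(x_*,0)$ of the Euler--Lagrange flow, and put
\[
g=\kappa\,(a-a(z_*))+b,\qquad\text{so that }g(z_*)=0 .
\]

\textbf{Assumption:} Along each forward or backward half-orbit in $\tA$ that does not converge to $z_*$, the integral of $g$ diverges to $+\infty$.

\smallskip
This holds if all orbits in $\tA$ are homoclinic to $z_*$. It also holds, whatever the Aubry set, if $g>0$ on $\tA\setminus\{z_*\}$. For $y\in\A$ let $z_y(t)$ be the orbit of $(y,X(y))$, and let $\Phi_ty$ be its projection. Define
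\[
B^+(y)=\int_0^\infty g(z_y)\,dt,\qquad B^-(y)=\int_{-\infty}^0g(z_y)\,dt,\qquad B=B^++B^- .
\]
These take values in $(-\infty,+\infty]$, since convergence to $z_*$ is exponential.

\begin{theorem}\label{formula}
Suppose that either

(a) $B>0$ on $\A\setminus\{x_*\}$, or

(b) $\tA$ consists of $z_*$ and one homoclinic orbit.

\noindent Then, as $\ep,h\to0$ with $\ep/h\to\kappa$, the measures $\mu_{\ep,h}$ satisfy the L.D.P. with speed $1/\ep$. The deviation function is
\[
I_\A(x,v)+\max\{B(x),0\}
\]
over $\A$, and $+\infty$ elsewhere.
\end{theorem}

\begin{proof}
\emph{Step 1: notation.} Put $w_n=(\phi_n-u)/h_n$ and $\bar w_n=(\bar\phi_n+u)/h_n$. Recall that $f_n$ $\Gamma$-converges to $f$ if $\liminf f_n(y_n)\ge f(y)$ whenever $y_n\to y$, with convergence to $f(y)$ for some such sequence. The limit is lower semicontinuous.

Pass to a subsequence as in Theorem \ref{general} along which
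\[
w_n-\min w_n\to W,\qquad\bar w_n-\min\bar w_n\to\bar W,\qquad w_n+\bar w_n\to J
\]
in this sense. We have $\theta_n=e^{-(w_n+\bar w_n)/\ep_n}$. The sum $w_n+\bar w_n$ oscillates by $O(h_n)$ on balls of radius $h_n^2$, and $\ep_n\ln h_n\to0$. So $J$ is the deviation function of $\theta_n$. By \eqref{norm}, $\min(w_n+\bar w_n)\to0$.

Let $M$ and $\bar M$ be the sets of minimum points of $\phi_0-u$ and $\bar\phi_0+u$. As in Theorem \ref{minimal}, they lie in $\A$. Clearly $W=\infty$ outside $M$ and $\bar W=\infty$ outside $\bar M$. Write
\[
F_n=\frac{L^*+Du\cdot v-E}{h_n}=\frac{I_u}{h_n}+g_n+\beta_n ,
\]
where $\beta_n$ is constant, $g_n(z_*)=0$, and $g_n\to g$ in $C^1$ near $\tA$. By the assumption and the ergodic theorem, $\mathfrak m(g)=0$. So Theorem \ref{selection} gives $\beta_n\to0$.

\smallskip
\emph{Step 2: characteristics.} Let $t_n=3h_n\lceil h_n^{-3/2}\rceil$, which is of order $h_n^{-1/2}$. Call the multiples of $h_n$ in $[0,2t_n]$ grid times. On this time scale the error in Proposition \ref{LO} is $o(h_n)$. So, uniformly over curves $\xi$ and grid times $s<t$,
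\begin{equation}\label{dom}
w_n(\xi(s))-w_n(\xi(t))\le\int_s^tF_n+o(1),\qquad
\bar w_n(\xi(t))-\bar w_n(\xi(s))\le\int_s^tF_n+o(1).
\end{equation}
The constant curve $x_*$ gives $\beta_nt_n\ge-o(1)$. Also $I_u(z)=o(|z-z_*|)$ near $z_*$. Using straight segments of duration about $1$, we get
\begin{equation}\label{near}
w_n(y_n)-w_n(x_*)\to0,\quad\bar w_n(y_n)-\bar w_n(x_*)\to0\qquad\text{if }|y_n-x_*|=O(h_n).
\end{equation}

A characteristic from $y$ is a minimizer $\xi_n$ for $T_{2t_n}\phi_n(y)$. Proposition \ref{LO}, together with \eqref{dom} on $[0,s]$ and $[t,2t_n]$, gives
\begin{equation}\label{cal}
w_n(\xi_n(s))-w_n(\xi_n(t))\ge\int_s^tF_n-o(1).
\end{equation}
By \eqref{dom} and \eqref{cal}, $w_n+\bar w_n$ increases by at most $o(1)$ along $\xi_n$.

The curves $z_n=(\xi_n,\dot\xi_n)$ are uniformly bounded orbits of the Euler--Lagrange flow of $L^*$. Suppose that $\xi_n(s_n)\to y\in M$ for grid times $s_n\le t_n$. Multiplying \eqref{cal} by $h_n$ shows that $I_u=0$ along any limit of $z_n(s_n+\cdot)$. Hence
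\begin{equation}\label{conv}
z_n(s_n+\cdot)\to z_y\quad\text{locally uniformly on }[0,\infty).
\end{equation}
Backward characteristics for $\bar w_n$ have the symmetric properties.

The flow of $L^*$ has a hyperbolic equilibrium within $O(h_n)$ of $z_*$. So there are a small closed ball $U$ around $z_*$ and $\lambda>0$ such that, if $z_n$ stays in $U$ during $[0,s]$,
\begin{equation}\label{hyp}
|z_n(t)-z_*|\le C\big(h_n+|z_n(0)-z_*|e^{-\lambda t}+e^{-\lambda(s-t)}\big)\qquad(0\le t\le s).
\end{equation}
Suppose this happens with $s=t_n$. Then $|z_n-z_*|=O(h_n)$ on the middle third of $[0,t_n]$. Apply \eqref{cal} and \eqref{near} to the middle third, and then to the first third. Since $I_u\ge0$ and $h_nt_n\to0$, we obtain
\begin{equation}\label{stay}
\beta_nt_n\to0,\qquad w_n(\xi_n(0))\ge w_n(x_*)-C|z_n(0)-z_*|-o(1).
\end{equation}

\smallskip
\emph{Step 3: two inequalities.} By \eqref{cal} and \eqref{conv}, $W(y)\ge W(\Phi_ty)+\int_0^tg(z_y)$ for $y\in\A$. Let $t\to\infty$ and use $W\ge0$ and lower semicontinuity. With the symmetric argument this gives
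\begin{equation}\label{lower}
W(y)\ge W(x_*)+B^+(y),\qquad\bar W(y)\ge\bar W(x_*)+B^-(y)\qquad(y\in\A).
\end{equation}
Both $W$ and $\bar W$ vanish somewhere in $\A$, so they are finite at $x_*$. Hence $x_*\in M\cap\bar M$. It follows that $\Z=M\cap\bar M\subset\A$ and that $D\phi_0=Du$ on $\Z$. By Theorem \ref{general}, it remains to show that $J=\max\{B,0\}$ on $\A$.

If $B(y)<\infty$, apply \eqref{dom} to the orbit of $y$ on $[0,t_n]$ and on $[-t_n,0]$, and use \eqref{near} at the two ends. This shows:
\begin{equation}\label{upper}
\text{if }\beta_nt_n\to0\text{ and }(w_n+\bar w_n)(x_*)\to0,\text{ then }J\le B\text{ on }\A .
\end{equation}

\smallskip
\emph{Step 4: case (a).} Choose $y_n\to x_*$ with $w_n(y_n)-\min w_n\to W(x_*)$, and take characteristics from $y_n$. By \eqref{conv}, $z_n(0)\to z_*$.

Suppose that, along a subsequence, $z_n$ first reaches $\partial U$ at a time $s_n\le t_n$. Then $s_n\to\infty$ by \eqref{conv}. By \eqref{hyp}, $\int_0^{s_n}|g_n|$ is bounded. So \eqref{cal} gives $\int I_u=O(h_n)$ up to the last grid time before $s_n$. Along a further subsequence, $z_n(s_n+\cdot)$ therefore converges on $(-\infty,0]$ to $z_y$ for some $y\in\A\setminus\{x_*\}$. By \eqref{hyp} and dominated convergence, $\int_0^{s_n}g_n\to B^-(y)$. Now \eqref{cal} and \eqref{lower} give
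\[
W(x_*)\ge W(y)+B^-(y)\ge W(x_*)+B(y).
\]
This contradicts $B(y)>0$.

So \eqref{stay} applies. It gives $\beta_nt_n\to0$ and $w_n(x_*)-\min w_n\to W(x_*)$. The same holds for $\bar w_n$. By \eqref{lower}, for every sequence $y_n'\to y\in\A$,
\[
\liminf\big[(w_n+\bar w_n)(y_n')-(w_n+\bar w_n)(x_*)\big]\ge B(y)\ge0 .
\]
Apply this to minimum points of $w_n+\bar w_n$, which accumulate in $\Z\subset\A$. We get $(w_n+\bar w_n)(x_*)\to0$. The same inequality then gives $J\ge B$, and \eqref{upper} gives $J\le B$.

\smallskip
\emph{Step 5: case (b).} The function $B$ is constant on the homoclinic orbit. By Step 4 we may assume that $B\le0$, and we must show that $J=0$ on $\A$. Take characteristics from minimum points of $w_n+\bar w_n$. At all grid times, $w_n+\bar w_n=o(1)$ along them.

If infinitely many of them stay in $U$ during $[0,t_n]$, then \eqref{stay} and \eqref{near} verify the hypotheses of \eqref{upper} along that subsequence. So $J\le0$ on $\A$.

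Otherwise there are grid times $s_n\le t_n$ at which $z_n$ stays away from $z_*$. A limit point $y$ of $\xi_n(s_n)$ has $J(y)=0$, so $y\in\Z$. By \eqref{conv}, $y\ne x_*$. Follow the forward and backward characteristics from the points $\xi_n(s_n)$. Since $w_n+\bar w_n$ increases by at most $o(1)$ along them, $J(\Phi_ty)=0$ for all $t\in\mathbb R$. By lower semicontinuity, $J=0$ on $\A$.
\end{proof}

\noindent\textbf{Example.} Let $N=1$ and $K(v)=v^2+1-\sqrt{1+v^2}$. Then $K''(0)=1$ and $1<K''(v)<2$ for $v\ne0$. Let $X(x)\ge0$ solve $XK'(X)-K(X)=\sin^2\pi x$, and put
\[
L(x,v)=K(v)-c_0v+\sin^2\pi x,\qquad c_0=\int_0^1K'(X(x))\,dx .
\]
This Lagrangian is analytic and satisfies hypotheses (1)--(3) of \cite{GLM}. The periodic function $u$ with $u'=c_0-K'(X)$ satisfies
\[
L+u'v=K(v)-K(X)-K'(X)(v-X)\ge0 .
\]
Since $L(0,0)=0$, we have $\Hh_0=0$. Testing with $v=X$ shows that any critical subsolution has $\psi'\ge u'$ a.e., and so $\psi'=u'$ by periodicity. Hence $\tA$ is the whole graph of $X$. It consists of the hyperbolic equilibrium $(0,0)$ and one homoclinic orbit. The Dirac mass at $(0,0)$ is the only Mather measure.

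Here $b$ is a total time derivative, with integral zero along the homoclinic orbit. So $B=\kappa\alpha$ on that orbit, where
\[
\alpha=\frac12\int_0^1\frac{\ln K''(X(x))}{X(x)}\,dx\in(0,\infty).
\]
By Theorem \ref{formula}, the deviation function for $\ep/h\to\kappa$ is
\[
K(v)-K(X(x))-K'(X(x))\,(v-X(x))+\kappa\alpha\,\mathbf 1_{\{x\ne0\}} .
\]
The paths $\ep=h^2$ and $\ep=h$ give different deviation functions. Therefore no L.D.P. with speed $1/\ep$ holds in the joint limit, even within the region $\ep\le h$.

\end{document}
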